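\documentclass[11pt]{article}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand\EE{\mathsf{E}}
\newcommand\PP{\mathsf{P}}
\newcommand\D{\mathcal{D}}
\newcommand\HH{\mathcal{H}}
\newcommand\B{\mathcal{B}}
\newcommand\up{\mathtt{u}}
\newcommand\dn{\mathtt{d}}
\newcommand\fl{\mathtt{0}}
\newcommand\hj{\hat\jmath}
\newcommand\ind[1]{\mathbf{1}_{\{#1\}}}

\title{Birth and Death of Leaves in a Finite Memory: Anomalous
Relaxation and the Gap of the Motzkin and Fredkin Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An ordered tree is stored as a parenthesis word in $n$ cells. A leaf
can be born in two adjacent free cells, its death frees them, and free
cells diffuse. We prove that, for all birth and death rates, the
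relaxation time lies between $n^{5/2+\varepsilon}$ and
$n^{3-\varepsilon}$, up to constants, for some $\varepsilon>0$. The same
holds when leaves slide along the contour of the tree. With several
classes of edges, both exponents increase by $1/2$. These processes
underlie the Motzkin and Fredkin quantum spin chains, whose spectral gap
is shown to lie between $n^{-7/2+\varepsilon}$ and $n^{-3-\varepsilon}$
for any number of colours. The values $5/2$ and $3$, which had been
suggested for the rel\-ax\-ation exponent and the gap exponent
respectively, are therefore excluded. The proofs rest on two
renormalization schemes, one for electrical flows and one for test
functions.
\end{abstract}

\section{Introduction and description of the models}

Fayolle, Krikun and Lasgouttes \cite{FKL} studied a random tree whose
leaves are born at rate $\lambda$ and die at rate $\mu$. They found
exactly when it is ergodic, and only commented on the speed of
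convergence. Their tree draws on an unlimited supply of vertices. We
consider a conservative counterpart of their process: the tree is kept
in a finite memory, and the room freed by a deletion must travel to the
place of a later insertion. Ergodicity is then automatic, and the speed
of convergence becomes the main question. This question is also well
known in another language, since the generators are, up to boundary
terms, the Hamiltonians of the Motzkin and Fredkin spin chains.

The \emph{height} of a word in the letters $\up,\dn,\fl$ is its number
of $\up$'s minus its number of $\dn$'s. A word is \emph{balanced} if it
has height $0$ and no prefix of negative height. Erasing the free cells
$\fl$ from a balanced word gives the contour of an ordered rooted tree,
in which the factors $\up\dn$ are the leaves. We study two continuous
time Markov chains, whose transitions may occur at any position.

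\begin{itemize}
\item \textbf{Motzkin model.} A birth $\fl\fl\to\up\dn$ has rate
$\lambda>0$ and a death $\up\dn\to\fl\fl$ has rate $\mu>0$. The
exchanges $\fl a\leftrightarrow a\fl$, $a\in\{\up,\dn\}$, have rate
$1$. We put $o=\fl$ and $\rho=\lambda/\mu$.
\item \textbf{Fredkin model.} There are no free cells, and a leaf that
dies is reborn in a neighbouring corner: the exchanges
$\up\dn\,a\leftrightarrow a\,\up\dn$, $a\in\{\up,\dn\}$, have rate $1$.
We put $o=\up\dn$ and $\rho=1$.
\end{itemize}

In both models the \emph{unit} $o$ can cross any letter $\up$ or $\dn$.
The \emph{size} $|w|$ of a word is its length divided by that of $o$, and
$\kappa=|\up\dn|$ equals $2$ or $1$. Give $w$ the weight
$\nu(w)=\rho^{(\#\up+\#\dn)/2}$. Let $W_m$ be the set of balanced words
of size $m$, let $Z_m=\nu(W_m)$, and let $\pi_m=\nu/Z_m$ on $W_m$. The
chain on $W_m$ is reversible for $\pi_m$. It is irreducible, since
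leaves can be erased or brought to the left end one by one.

A \emph{move} $e$ is an unordered pair $\{w,w'\}$ of words related by a
transition, together with the position of the replaced factor. Its
conductance $\nu(e)$ is $\nu(w)$ times the rate of that transition from
$w$ to $w'$. The \emph{relaxation time}, or inverse spectral gap, is
\[
\tau_n=\sup_f\frac{Z_n\operatorname{Var}_{\pi_n}(f)}{\D(f)},
\qquad \D(f)=\sum_e\nu(e)(\nabla_ef)^2 .
\]
Positive constants $c,C$ depend only on the model and may change from
line to line.

\subsection{Plan, results and earlier work}

Section~\ref{RELAX} proves that
$cn^{5/2+\varepsilon}\le\tau_n\le Cn^{3-\varepsilon}$.
Section~\ref{MULTI} treats several classes of edges, for which the
bounds become $cn^{3+\varepsilon}$ and $Cn^{7/2-\varepsilon}$.
Section~\ref{SPIN} establishes the latter bounds for the inverse gap of
the spin chains, with one colour or more. We do not determine the exact
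exponents.

The Motzkin chain was introduced by Bravyi, Caha, Movassagh, Nagaj and
Shor \cite{BCMNS}. They proved a polynomial lower bound on its gap, and
their computations on short chains pointed to a gap close to $n^{-3}$.
Movassagh and Shor \cite{MS} introduced the coloured chain and proved an
upper bound $O(n^{-2})$. For the Fredkin chain \cite{SK,DSBTK},
Movassagh \cite{MOV} obtained the same upper bound, and a lower bound of
order $n^{-15/2}$ on balanced words. McCarthy, Singh, Gopalakrishnan and
Vasseur \cite{MSGV} improved the upper bound to $O(n^{-5/2})$ for both
chains by a variational argument. These are the best earlier bounds
known to us.

The relaxation exponent $5/2$ was proposed for closely related dynamics
of ring polymers in a gel \cite{ORD} and of interfaces with conserved
minima \cite{KD}. Later numerical work on the spin chains
\cite{CFW,AB} gave about $3.2$ for the gap exponent, and about $2.7$ on
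balanced words. The value $8/3$ was put forward for the transport
exponent in \cite{SWVF}. Our theorems show that the observed departure
from $5/2$ and $3$ is not a finite size effect.

Several tools are borrowed. Flows that grow a random tree one leaf at a
time were used by Puha \cite{PUH} and Liggett \cite{LIG}. The coupling
behind lemma~\ref{GROW} is of the kind constructed there, by Luczak and
Winkler \cite{LW}, and in \cite{BCMNS}. Recursive decompositions of
Catalan structures have been combined with flows to study flips of
triangulations \cite{EF,AFST}. In section~\ref{SPIN}, the reduction to a
single faulty letter follows \cite{BCMNS}. The main new steps are the
circulation of lemma~\ref{PUMP} and the slow coordinates of
lemma~\ref{SLOW}.

\section{The relaxation time}\label{RELAX}

Draw independent letters with probabilities proportional to $\nu$. Let
$p$ be the common probability of $\up$ and of $\dn$, and let $\xi_t$ be
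the height after $t$ letters. The letters preceding the first step to
$-1$ form a balanced word $S$, which we call a \emph{free word}. Given
$|S|=m$, it has law $\pi_m$. Put $q_m=\PP\{|S|=m\}$. Let $\Sigma_N$ be
the size of $S_1\dn\cdots S_N\dn$, where the $S_i$ are independent free
words.

For $h\ge1$, each letter $\up$ of a balanced word $w$ that leads to
height $h$ determines a unique factorization into balanced words
\begin{equation}\label{BRANCH}
w=A_1\up\cdots A_h\up\,A_{h+1}\,\dn B_h\cdots\dn B_1 ,
\end{equation}
in which it is the last displayed $\up$. We call this factorization a
\emph{branch} $b$ of height $h$, and $A^b=A_{h+1}$ its \emph{top}.

\begin{lemma}\label{BASIC}\mbox{}
\begin{itemize}
\item[(i)] $q_m\asymp(m+1)^{-3/2}$. The ratios $z_m=Z_{m+1}/Z_m$ have a
positive limit, and $z_{m+1}-z_m\asymp m^{-2}$ for large $m$.
\item[(ii)] If $x$ is the size of $t$ letters, then
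$\PP\{\Sigma_N=x\}=\frac Nt\PP\{\xi_t=-N\}\le CNx^{-3/2}$.
\item[(iii)] For a function $F\ge0$ of the $2h+1$ factors in
(\ref{BRANCH}), the expected sum of $F$ over the branches of height $h$
of $S$ equals $\EE F(S_1,\dots,S_{2h+1})$.
\end{itemize}
\end{lemma}
\begin{proof}
The series $Z=\sum Z_mx^m$ satisfies $Z=1+xZ+\rho x^2Z^2$ or $Z=1+xZ^2$.
Its only dominant singularity is a square root at $1/\gamma$, where
$\gamma=1+2\sqrt\rho$ or $4$. Hence $Z_m\gamma^{-m}m^{3/2}$ has a
complete expansion in powers of $1/m$ \cite[ch.~VI]{FS}. As
$q_m=pZ_m\gamma^{-m}$, this gives (i). Part (ii) is the hitting time
theorem and the local limit theorem. For (iii), note that $\PP\{S=w\}$
is the product of the probabilities of the factors in (\ref{BRANCH}).
\end{proof}

\begin{theorem}\label{MAIN}
In the Fredkin model, and in the Motzkin model with any
$\lambda,\mu>0$, there exists $\varepsilon>0$ such that
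\[
c\,n^{5/2+\varepsilon}\le\tau_n\le C\,n^{3-\varepsilon},\qquad n\ge2 .
\]
\end{theorem}

The first two subsections below give the upper bound, and the last two
give the lower bound. Both concern the cost of carrying a unit through a
word of size $m$. Dragging every letter costs order $m$, while dragging
only the letters of one ancestral line costs order $\sqrt m$. We shall
gain a power of $m$ on each of these two estimates.

\subsection{Resistance of a random tree}

A flow is an antisymmetric function $F$ on oriented moves. Its
divergence $\sigma$ is the net outflow at each word, and its energy is
$\sum_eF(e)^2/\nu(e)$. Summation by parts and the Cauchy--Schwarz
inequality give
\begin{equation}\label{DUAL}
\sigma(f)^2\le\text{energy}(F)\sum_{e:\,F(e)\ne0}\nu(e)(\nabla_ef)^2 .
\end{equation}
The least energy $\|\sigma\|^2$ of a flow with divergence $\sigma$ is a
quadratic form in $\sigma$. Write $o\pi_m$ and $\pi_mo$ for the laws of
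$ow$ and $wo$ when $w$ has law $\pi_m$, and set
\[
Q_m(v,v')=Z_m\bigl\|v\,o\pi_m-v'\,\pi_mo-(v-v')\pi_{m+1}\bigr\|^2 .
\]
Here a current $v$ enters on the left, a current $v'$ leaves on the
right, and the difference makes the word grow. The \emph{mirror map},
which reverses a word and swaps $\up$ with $\dn$, shows that $Q_m$ is
symmetric. Therefore
\[
Q_m(v,v')=R_m\Bigl(\frac{v+v'}2\Bigr)^2+G_m(v-v')^2
\]
for some $R_m,G_m\ge0$. We have $Q_0=0$, and we put $Q_{-1}=0$.

\begin{lemma}\label{RES}
There exists $\beta\in[3/4,1)$ such that $R_m+G_m\le Cm^\beta$.
\end{lemma}

The proof needs a rule for putting flows in series and two further
lemmas.

\paragraph{Series rule.} Consider the words $a_0A_1a_1\cdots A_Na_N$,
where each $a_i$ is a fixed letter $\up$ or $\dn$, or is empty, and
$A_i\in W_{k_i}$. Let $\pi_k$ be their product law and $Z_k$ their total
weight. Let $e_i$ denote the coordinate vectors. For any reals
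$v_0,\dots,v_N$ there is a flow with divergence
\begin{equation}\label{SERDIV}
v_0\,o\pi_k-v_N\,\pi_ko-\sum_i(v_{i-1}-v_i)\pi_{k+e_i},
\end{equation}
which is a sum of pieces whose energies add up to at most
\begin{equation}\label{SEREN}
Z_k^{-1}\Bigl[\sum_iQ_{k_i}(v_{i-1},v_i)+\sum_iv_i^2\Bigr].
\end{equation}
Indeed, run the optimal flow for $Q_{k_i}(v_{i-1},v_i)$ in the $i$-th
factor, the other factors being distributed according to their laws. For
each non-empty $a_i$, add the flow carrying $o$ from the left to the
right of $a_i$, with intensity $v_i\pi_k$. The divergences telescope,
and (\ref{SEREN}) follows because $\nu$ is multiplicative.

We first apply this at the root. Divide $W_m$ into \emph{cells}
$j=1,\dots,m$, according to the size $j$ of the shortest non-empty
balanced prefix. Cell $j$ consists of the words $\up A\dn B$ with
$|A|=j-\kappa$ and $|B|=m-j$, except that cell $1$ of the Motzkin model
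consists of the words $\fl B$. Let $p_m(j)$ be the probability of the
cell and $\pi_{m,j}$ the conditional law. By lemma~\ref{BASIC},
\[
p_m(j)\asymp\hj^{\,-3/2},\qquad \hj=\min(j,m+1-j).
\]
The series rule gives a flow with divergence
\begin{equation}\label{ROOTDIV}
v_0\,o\pi_{m,j}-v_2\,\pi_{m,j}o-(v_0-v_1)\pi_{m+1,j+1}
-(v_1-v_2)\pi_{m+1,j}
\end{equation}
and energy at most
\begin{equation}\label{ROOTEN}
\frac{Q_{j-\kappa}(v_0,v_1)+Q_{m-j}(v_1,v_2)+C(v_0^2+v_1^2+v_2^2)}
{Z_m\,p_m(j)} .
\end{equation}
For the exceptional cell, use the optimal flow in $B$ and send the
current $v_0-v_1$ along the births $\fl\fl B\to\up\dn B$. All these
pieces, for all $j$, use disjoint sets of moves: the position and the
endpoints of a move identify the cell and the factor or letter
concerned.

\begin{lemma}\label{GROW}
There are constants $m_0$ and $C_0\ge1$ with the following property. Let
$\beta\in[3/4,1]$ and $\Lambda\ge\max(1,G_1,\dots,G_{m_0})$. If
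$R_i\le\Lambda i^\beta$ for all $i\le m$, then
$G_i\le C_0\Lambda i^\beta$ for all $i\le m$.
\end{lemma}
\begin{proof}
We argue by induction on $m>m_0$. Define $\delta_j$, $1\le j\le m$, by
either of the equivalent formulas
\begin{align*}
p_m(j)\,\delta_j&=\sum_{i\le j}\bigl[p_m(i)-p_{m+1}(i)\bigr],\\
p_m(j)(1-\delta_j)&=\sum_{i\ge j}\bigl[p_m(i)-p_{m+1}(i+1)\bigr].
\end{align*}
Then
$\sum_jp_m(j)[\delta_j\pi_{m+1,j+1}+(1-\delta_j)\pi_{m+1,j}]=\pi_{m+1}$.
The terms of the first sum are $p_m(i)(1-z_{m-i}/z_m)$. Those of the
second are $p_m(i)(1-z_{i-\kappa}/z_m)$ for $i\ge2$. For large $m$,
lemma~\ref{BASIC}(i) therefore gives
\[
0\le\delta_j\le C(\hj/m)^2\quad(j\le m/2),\qquad
0\le1-\delta_j\le C(\hj/m)^2\quad(j>m/2).
\]
When $\hj\ge\sqrt m$, both sums have non-negative terms. Hence
$0\le\delta_j\le1$ for every $j$, if $m_0$ is large enough.

Add the flows (\ref{ROOTDIV}) with weights $p_m(j)$ and
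$(v_0,v_1,v_2)=(\frac12,\frac12-\delta_j,-\frac12)$. We obtain
\[
G_m\le C+\sum_jp_m(j)\bigl[R_{j-\kappa}(1-\delta_j)^2+R_{m-j}\delta_j^2
+G_{j-\kappa}\delta_j^2+G_{m-j}(1-\delta_j)^2\bigr].
\]
The two terms in $R$ are at most $C\Lambda\hj^{\,\beta}$. The two terms
in $G$ add up to at most
$C_0\Lambda(m-\hj)^\beta\le C_0\Lambda(m^\beta-\beta\hj m^{\beta-1})$.
Thus
\[
G_m\le C_0\Lambda m^\beta-(cC_0-C)\Lambda m^{\beta-1/2},
\]
with $c,C$ independent of $\beta$, $\Lambda$ and $C_0$. It remains to
take $C_0\ge C/c$.
\end{proof}

To bound $R_m$ we use a different decomposition. Draw $w$ from $\pi_m$
and mark one of its $n_m$ gaps uniformly, the two ends included, so that
$n_m=m+1$ or $2m+1$. If the mark $\bullet$ has height $h$ and $N=2h+2$,
the marked word factors uniquely as
\begin{equation}\label{MARK}
A_1\up\cdots\up A_{h+1}\bullet A_{h+2}\dn\cdots\dn A_N
\end{equation}
with balanced factors. Given $h$ and $k=(|A_i|)_i$, its law is $\pi_k$.
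Moreover,
\begin{equation}\label{LAWK}
\PP(h,k)=\frac{\prod_iq_{k_i}}{p\,n_mq_m}\asymp\sqrt m\prod_iq_{k_i}
\qquad\text{when }\sum_ik_i+\kappa h=m .
\end{equation}

Fix $k_i=j$ and sum over the other sizes by lemma~\ref{BASIC}(ii). The
number $t$ of letters in that formula depends only on $m-j$, and
$\sum_N N\frac{N-1}t\PP\{\xi_t=1-N\}\le2\,\EE\xi_t^2/t\le2$. Hence
$\EE\#\{i:k_i=j\}\le C\sqrt m\,q_j$, and consequently
\begin{equation}\label{MOM}
\EE N\le C\sqrt m,\qquad \EE\sum_i(k_i/m)^{3/4}\le C .
\end{equation}
If three sizes are fixed in $[m/8,m/4]$, then $t\asymp m$, and the local
limit theorem gives
$\sum_{N\text{ even}}\binom N3\frac{N-3}t\PP\{\xi_t=3-N\}\ge cm$.
Therefore, for large $m$,
\begin{equation}\label{TRIPLE}
\EE\#\bigl\{i<j<l:\ k_i,k_j,k_l\in[m/8,m/4]\bigr\}\ge c .
\end{equation}

The next lemma says that three large factors, by exchanging mass in a
cycle, act as a pump.

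\begin{lemma}\label{PUMP}
For large $m$ there are numbers $\delta_i=\delta_i(h,k)$ such that
\begin{itemize}
\item[(a)] $\sum_i\delta_i=0$ and $\sum_i|\delta_i|\le C$;
\item[(b)] $\sum_k\PP(h,k)\sum_i\delta_i\,\pi_{k+e_i}=0$ for every $h$;
\item[(c)] $\EE\sum_ik_i\psi_i\ge cm$, where
$\psi_i=\delta_1+\dots+\delta_{i-1}+\delta_i/2$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a smooth $\varphi\ge0$ with compact support in $(0,\infty)^3$, equal
to $1$ on $[1/9,1/3]^3$. For a triple $i<j<l$, put
$\Phi(k)=m^{-7/2}\varphi(k_i/m,k_j/m,k_l/m)$. Let this triple contribute
\[
\frac{\Phi(k-e_j)-\Phi(k-e_l)}{q_{k_i}q_{k_j}q_{k_l}},\quad
\frac{\Phi(k-e_l)-\Phi(k-e_i)}{q_{k_i}q_{k_j}q_{k_l}},\quad
\frac{\Phi(k-e_i)-\Phi(k-e_j)}{q_{k_i}q_{k_j}q_{k_l}}
\]
to $\delta_i$, $\delta_j$, $\delta_l$ respectively, and sum over all
triples.

The three contributions have sum zero. They are bounded, because the
numerators are $O(m^{-9/2})$. They vanish unless the three sizes exceed
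$cm$, which happens for a bounded number of triples. This proves (a).

By (\ref{LAWK}), the coefficient of $\pi_{k'}$ in (b) due to one triple
is proportional to the cyclic sum of
$\Phi(k'-e_i-e_j)-\Phi(k'-e_i-e_l)$. This sum is zero.

For (c), write $\sum_ik_i\psi_i=\sum_i\delta_iM_i(k)$, where
$M_i(k)=k_i/2+\sum_{a>i}k_a$. In the expected contribution of one
triple, shift the summation variable so that $\Phi$ is always evaluated
at the same point $k'$. It is then multiplied by
\begin{multline*}
[M_i(k'+e_j)-M_i(k'+e_l)]+[M_j(k'+e_l)-M_j(k'+e_i)]\\
+[M_l(k'+e_i)-M_l(k'+e_j)]=0+1+0 .
\end{multline*}
Hence $\EE\sum_ik_i\psi_i
=\EE\sum_{i<j<l}\Phi(k-e_i)/(q_{k_i}q_{k_j}q_{k_l})$, which is at least
$cm$ by (\ref{TRIPLE}).
\end{proof}

\begin{proof}[Proof of lemma~\ref{RES}]
Let $\eta\in(0,1)$ and $\beta\in[3/4,1)$, and put
\[
\Lambda_m=\max\Bigl(1,G_1,\dots,G_{m_0},\max_{1\le i\le m}R_i/i^\beta\Bigr).
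\]
Apply the series rule to (\ref{MARK}), with the mark as an empty
separator and $v_i=1-\eta(\delta_1+\dots+\delta_i)$. Add these flows
with weights $\PP(h,k)$. By (a), (b) and (\ref{SERDIV}), the sum has
divergence $o\pi_m-\pi_mo$.

Within each piece the position of the mark is fixed. This position and a
move together determine $h$, $k$ and the piece. So each move belongs to
at most $n_{m+1}$ pieces. Use the Cauchy--Schwarz inequality,
(\ref{SEREN}), the identity $\PP(h,k)=Z_k/(n_mZ_m)$ and
lemma~\ref{GROW}. They give
\[
R_m\le\frac{n_{m+1}}{n_m}\,
\EE\Bigl[\Lambda_m\sum_ik_i^\beta
\bigl((1-\eta\psi_i)^2+C_0\eta^2\delta_i^2\bigr)+CN\Bigr].
\]
By convexity in the exponent, $x^\beta\le x+4(1-\beta)x^{3/4}$ on
$[0,1]$. Since $\sum_ik_i\le m$, properties (a), (c) and (\ref{MOM})
yield
\[
R_m\le\Lambda_mm^\beta\Bigl(1+\frac1m\Bigr)
\bigl(1-c\eta+C\eta^2+C(1-\beta)+Cm^{-1/4}\bigr),
\]
where $c,C$ do not depend on $\eta$ or $\beta$. Choose $\eta$ small and
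then $\beta$ close to $1$. For all large $m$ we get
$R_m<\Lambda_mm^\beta$, so that $\Lambda_m=\Lambda_{m-1}$. Thus
$\Lambda_m$ is bounded, and lemma~\ref{GROW} gives the bound on $G_m$.
\end{proof}

\subsection{Upper bound}\label{UPPER}

We show by induction that $\tau_m\le\Lambda m^{2+\beta}$ for a large
constant $\Lambda$, with $\tau_m=0$ for $m\le1$. Let $f$ be a function
on $W_{m+1}$ and $f_j$ its mean on cell $j$. Let $\D_j$ be the part of
$\D(f)$ due to moves with an endpoint in that cell. Here
$\hj=\min(j,m+2-j)$. Put
\[
\HH=\sum_{j=1}^m\hj^{\,1/2}(f_{j+1}-f_j)^2 .
\]
With $(v_0,v_1,v_2)=(0,1,0)$, the divergence (\ref{ROOTDIV}) is
$\pi_{m+1,j+1}-\pi_{m+1,j}$. So (\ref{DUAL}), (\ref{ROOTEN}) and
lemma~\ref{RES} give
\begin{equation}\label{HBOUND}
Z_{m+1}\HH\le Cm^\beta\sum_j\hj^{\,2}\,\D_j .
\end{equation}

Let $\tilde f_j=f_1$ for $j\le(m+1)/2$, and $\tilde f_j=f_{m+1}$
otherwise. The Cauchy--Schwarz inequality gives
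$(f_j-f_1)^2\le Cj^{1/4}\sum_{i<j}i^{3/4}(f_{i+1}-f_i)^2$. Multiply by
$j^{-3/2}$, sum over the first half, and do the same from the other end.
This proves the Hardy inequality
\[
\sum_jp_{m+1}(j)(f_j-\tilde f_j)^2\le C\HH .
\]
The second half has probability at least $p_{m+1}(m+1)\ge c$. It follows
that
\[
(f_{m+1}-f_1)^2\le C\HH+C(f_1-\pi_{m+1}f)^2 .
\]
Since $\pi_{m+1,1}=o\pi_m$, the last square is at most
$Q_m(1,0)\D(f)/Z_m$. Combining these estimates,
\begin{equation}\label{BETWEEN}
Z_{m+1}\sum_jp_{m+1}(j)(f_j-\pi_{m+1}f)^2
\le Cm^\beta\sum_j\hj^{\,2}\,\D_j .
\end{equation}

Inside cell $j$, the moves of the factors $A$ and $B$ form a product
chain. Its relaxation time is
$\max(\tau_{j-\kappa},\tau_{m+1-j})\le\Lambda(m+1-\hj)^{2+\beta}$. Adding
the variances within cells to (\ref{BETWEEN}), we bound
$Z_{m+1}\operatorname{Var}(f)$ by a weighted sum of the terms
$\nu(e)(\nabla_ef)^2$. A move of a factor in cell $j$ has weight at most
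\[
\Lambda(m+1-\hj)^{2+\beta}+C\hj^{\,2}m^\beta,
\]
and any other move has weight at most $Cm^{2+\beta}$. Finally,
\[
(m+1)^{2+\beta}-(m+1-\hj)^{2+\beta}\ge\hj\,(m+1)^{1+\beta}
\ge\hj^{\,2}m^\beta .
\]
So all weights are at most $\Lambda(m+1)^{2+\beta}$ when $\Lambda\ge C$.
This proves the upper bound of theorem~\ref{MAIN}. \qed

\subsection{Slow coordinates}

The left end of a factor jumps at a rate of order $1$. We construct an
approximation of it which varies much more slowly.

A \emph{placed word} is a balanced word $w$ occupying an interval
$[x,x+|w|]$. Its factors are placed accordingly. The moves of a placed
word are those of $w$, together with the addition or removal of a unit
$o$ at either end, the other letters staying in place. For a function
$F$ whose increments do not depend on $x$, let $\Gamma F(w)$ be the sum
of $(\nabla F)^2$ over the moves from $w$.

We shall use the following observation several times. If the top of a
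branch has size at least $3$, no move creates, deletes or carries along
its displayed letters as a leaf. The branch therefore survives the move.
The move acts as a move of one placed factor or of two neighbouring
ones, and each move of a factor comes from at most one move of $w$.

All scales $s,t,r$ below are powers of $2$, at least $8$. An
\emph{$s$-coordinate} is a function $L_s$ of placed words of size at
least $s$ such that $L_s-x$ depends only on the prefix of size $s$, and
$|L_s-x|\le s/8$. Its mirror image $L_s^*$ approximates the right end
$x+|w|$ in the same way. Set
\begin{gather*}
\phi_s=\min\Bigl(1,\Bigl(\frac{L_s^*-L_s}s-3\Bigr)^+\Bigr),\qquad
\Gamma_s(w)=\ind{|w|\ge2s}\bigl(\Gamma L_s+\Gamma L_s^*\bigr)(w),\\
E_s=\EE\bigl[(|S|/s)^{1/4}\,\Gamma L_s(S);\ |S|\ge2s\bigr],
\end{gather*}
with $\phi_s=0$ on words of size less than $s$. Then $\phi_s(w)=0$ for
$|w|\le11s/4$, and $\phi_s(w)=1$ for $|w|\ge17s/4$. A move changes the
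size by at most $1$. Together with mirror symmetry, this gives
\begin{equation}\label{PHI}
\Gamma\phi_s(w)\le2s^{-2}\ind{|w|<5s}\Gamma_s(w),\qquad
\EE\bigl[(|S|/s)^{1/4}\Gamma_s(S)\bigr]=2E_s .
\end{equation}

\begin{lemma}\label{SLOW}
There exist $\varepsilon>0$ and $s$-coordinates $L_s$ such that
$E_s\le Cs^{-1-\varepsilon}$.
\end{lemma}

The idea is to locate a branch by means of the subtrees hanging from it.
Subtrees of different orders of magnitude give estimates whose gradients
have nearly disjoint supports. Averaging $J$ such estimates gains a
factor $J$, while the losses do not depend on $J$.

\begin{proof}
We choose, in this order, a large power of two $K\ge2^{12}$, a small
$\eta\in(0,1/2)$ and a large integer $J$. The constants $c,C$ are
independent of all three, and $C_K$ depends only on $K$. Below a
threshold depending on $K,\eta,J$, we take $L_s=x$. Above it we proceed
recursively, with
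\[
t=s/K,\qquad h=\lceil\eta\sqrt t\,\rceil\le2\eta\sqrt t,\qquad
\mathcal S=\{2^{-j}t:\ 2\le j\le J+1\}.
\]
All branches in this proof have height $h$. Let $X_b$ and $Y_b$ be the
sizes of the parts of $w$ before and after the top $A^b$.

\paragraph{(a) Construction.} For a branch with $|A^b|\ge t$ and for
$r\in\mathcal S$, define
\[
y^r_{h+1}=L_r(A_{h+1}),\qquad
y^r_k=\phi_r(A_k)L_r(A_k)+\bigl(1-\phi_r(A_k)\bigr)y^r_{k+1}
\quad(1\le k\le h),
\]
where $\phi_rL_r=0$ on words of size less than $r$. Put
\[
\Psi_b=\frac1{Jh}\sum_{r\in\mathcal S}\sum_{k=1}^hy^r_k,\qquad
\theta_b=\phi_t(A^b)\,\chi\Bigl(\frac{L_t(A^b)-L_t(w)}s\Bigr).
\]
Here $\chi$ equals $1$ on $(-\infty,1/32]$, vanishes on
$[1/16,\infty)$ and is linear in between. If $|A^b|<t$, put
$\theta_b=0$.

Go through the branches from left to right, and accept each one
independently with probability $\theta_b$. Return $\Psi_b$ for the first
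accepted branch, or $L_t(w)$ if none is accepted. We define $L_s(w)$ as
the expected value returned.

Call $b$ \emph{relevant} if $|A^b|\ge2t$ and $X_b\le s/10$. Tops are
disjoint, so there are at most $K$ relevant branches. A branch with
$\theta_b>0$ before or after a move is relevant before that move. For a
relevant branch, $\Psi_b$ is a convex combination of numbers in
$[x-t/8,x+X_b+t/8]$. Moreover, $\theta_b$ and $\Psi_b-x$ are determined
by the prefix of size $X_b+5t$. Hence $L_s$ is an $s$-coordinate.

\paragraph{(b) The gradient.} Let $\B$ be the event that no branch has
both $X_b\le s/64$ and $|A^b|\ge5t$. Outside $\B$, such a branch has
$\theta_b=1$ before and after any move, and the factor $\chi$ equals $1$
for it and for all earlier relevant branches. Now $L_s$ is affine in
each $\theta_b$, and the values returned differ by less than $s$. With
sums over relevant branches, we obtain
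\begin{multline*}
|\nabla L_s|\le\sum_b|\nabla\Psi_b|+s\sum_b|\nabla\phi_t(A^b)|\\
+CK\,\mathbf 1_{\B}\Bigl(|\nabla L_t(w)|+\sum_b|\nabla L_t(A^b)|\Bigr).
\end{multline*}
Suppose $|w|\ge2s$. If $|A^b|<5t$, or if $\B$ occurs, then
$X_b+Y_b>s/64$. By (\ref{PHI}),
\begin{equation}\label{THREE}
\Gamma L_s\le CK^2\mathbf 1_{\B}\Gamma L_t
+C_K\sum_b\ind{X_b+Y_b>s/64}\Gamma_t(A^b)+C_K\sum_b\Gamma\Psi_b .
\end{equation}
We take $w=S$, multiply by $(|S|/s)^{1/4}\ind{|S|\ge2s}$, and bound the
expectations of the three terms. Put
$a=\max\{rE_r:r\in\mathcal S\cup\{t\}\}$. For a relevant branch,
\begin{equation}\label{WEIGHT}
|w|/s\le(|A^b|/t)(1+Y_b/s).
\end{equation}
Also, lemma~\ref{BASIC}(ii) gives $\EE(1+\Sigma_h/s)^{1/4}\le C$.

\paragraph{(c) The first two terms.} The variable
$\ind{|S|\ge2t}\Gamma L_t(S)$ is determined by the walk on $[0,2t]$,
time being measured in size. The interval $[2t,s/128]$ contains at least
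$cK$ disjoint blocks of size $6t$. Call a block successful if,
throughout its last $5t$, the walk is at least $h$ above its value at
the start of the block. Successes are independent. They have probability
at least $c$, by Donsker's theorem, since $h\le\sqrt t$.

On $\B\cap\{|S|\ge2s\}$ no block is successful, and the walk visits a
height below $h$ during $[s/128,s/128+5t]$. After the first such visit,
the remaining size of $S$ is stochastically at most $\Sigma_h$. By the
strong Markov property, the first term of (\ref{THREE}) contributes at
most
\begin{equation}\label{T1}
CK^2e^{-cK}E_t\le CK^3e^{-cK}a/s .
\end{equation}
For the second term, use (\ref{WEIGHT}) and lemma~\ref{BASIC}(iii),
under which $X_b+Y_b$ has the law of $\Sigma_{2h}$ and is independent of
$A^b$. The contribution is at most
\begin{equation}\label{T2}
C_KE_t\,\EE\bigl[(1+\Sigma_{2h}/s)^{1/4};\ \Sigma_{2h}>s/64\bigr]
\le C_KE_t\frac h{\sqrt s}\le C_K\,\eta\,a/s .
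\end{equation}

\paragraph{(d) The third term.} Fix a relevant branch and
$r\in\mathcal S$. Call a factor $A_k$ \emph{long} if $|A_k|\ge5r$; the
top always counts as long. Let $I_k^r$ be the difference between $k$ and
the last index before $k$ of a long factor, or $k$ if there is none. Let
$U_k^r$ be the distance from the right end of $A_k$ to the left end of
the next long factor, with $U^r_{h+1}=0$.

When a move alters two factors, we change their values $(\phi_r,L_r)$
one factor at a time. Long factors keep $\phi_r=1$. Changing $A_k$ has
no effect on $y_k^r$ if $|A_k|<2r$. Otherwise it changes $y^r_k$ by at
most
\[
|\nabla L_r(A_k)|+|\nabla\phi_r(A_k)|\,(|A_k|+U_k^r+r),
\]
because $y^r_{k+1}$ is a convex combination of values of $L_r$ up to the
next long factor. The second summand vanishes if $|A_k|\ge5r$. This
change reaches at most $I^r_k$ of the variables $y_i^r$, each with a
coefficient in $[0,1]$. Thus
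\[
|\nabla\Psi_b|\le\frac C{Jh}\sum_{k,r}I_k^r\Bigl(1+\frac{U_k^r}r\Bigr)
\ind{|A_k|\ge2r}\bigl(|\nabla L_r(A_k)|+|\nabla L_r^*(A_k)|\bigr),
\]
and at most two indices $k$ contribute.

Apply the Cauchy--Schwarz inequality to the sum over $r$. The scales are
dyadic, so $\sum_{r\le|A_k|}(r/|A_k|)^{1/4}\le C$, which we use for
$k\le h$, and $\sum_r(r/t)^{1/4}\le C$, which we use for $k=h+1$. These
bounds do not depend on $J$. We get
\begin{multline}\label{GPSI}
\Gamma\Psi_b\le\frac C{J^2h^2}\sum_{r\in\mathcal S}\Bigl[
\sum_{k\le h}(I_k^r)^2\Bigl(1+\frac{U_k^r}r\Bigr)^2
\Bigl(\frac{|A_k|}r\Bigr)^{1/4}\Gamma_r(A_k)\\
+(I^r_{h+1})^2\Bigl(\frac tr\Bigr)^{1/4}\Gamma_r(A_{h+1})\Bigr].
\end{multline}

By lemma~\ref{BASIC}(iii), we may now treat the factors as independent
free words. For $k\le h$, the variables $I_k^r$, $A_k$, $U_k^r$,
$A_{h+1}$ and $Y_b$ are independent. So are $I^r_{h+1}$, $A_{h+1}$ and
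$Y_b$. A free word is long with probability of order $r^{-1/2}$, whence
$\EE(I_k^r)^2\le Cr$. The variable $U_k^r$ is dominated by a sum of a
geometric number of independent terms. That number has mean
$O(\sqrt r)$, and the terms have mean $O(\sqrt r)$ and second moment
$O(r^{3/2})$. Hence $\EE(U_k^r)^2\le Cr^2$. Finally,
$\EE[(|S|/t)^{1/4};|S|\ge2t]\le Ct^{-1/2}$.

Following (\ref{WEIGHT}), multiply (\ref{GPSI}) by
$(|A^b|/t)^{1/4}(1+Y_b/s)^{1/4}\ind{|A^b|\ge2t}$ and take expectations,
using (\ref{PHI}). The third term of (\ref{THREE}) contributes at most
\begin{equation}\label{T3}
\frac{C_K}{J^2h^2}\sum_{r\in\mathcal S}
\Bigl(\frac h{\sqrt t}+1\Bigr)rE_r\le\frac{C_K}{J\eta^2}\,\frac as .
\end{equation}

\paragraph{(e) Conclusion.} By (\ref{T1}), (\ref{T2}) and (\ref{T3}),
\[
sE_s\le\Bigl(CK^3e^{-cK}+C_K\eta+\frac{C_K}{J\eta^2}\Bigr)a\le\frac a2
\]
for a suitable choice of $K$, then $\eta$, then $J$. The maximum
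defining $a$ involves only scales in $[s/M,s/2]$, where $M=2^{J+1}K$.
Below the threshold, $E_s$ is finite. Induction now gives
$sE_s=O(s^{-\varepsilon})$ with $M^\varepsilon=2$.
\end{proof}

\subsection{Lower bound}\label{LOWER}

For large $n$, choose the scale $s$ in $(n/20,n/10]$. By (\ref{PHI}) and
lemma~\ref{SLOW}, the function $\Gamma\phi_s$ vanishes on words of size
at least $n/2$, and
\begin{equation}\label{EPHI}
\EE\,\Gamma\phi_s(S)\le Cn^{-3-\varepsilon}.
\end{equation}
For any $h\ge1$, lemma~\ref{BASIC} gives the following bound on a sum
over the branches of height $h$:
\begin{equation}\label{LEVEL}
\pi_n\Bigl(\sum_b\Gamma\phi_s(A^b)\Bigr)
=\sum_{j<n/2}\EE\bigl[\Gamma\phi_s(S);|S|=j\bigr]
\frac{\PP\{\Sigma_{2h}=n-j\}}{q_n}\le Chn^{-3-\varepsilon}.
\end{equation}

Take $h=\lceil\sqrt n\,\rceil$ and $f=\sum_b\phi_s(A^b)$. At most ten
tops have size $2s$ or more, so (\ref{LEVEL}) implies
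$\D(f)\le CZ_nn^{-5/2-\varepsilon}$.

Under $\pi_n$, rescale the height path by $n$ in time and by $\sqrt n$
in space. It converges in law, for the uniform norm, to a positive
multiple of the Brownian excursion \cite{KAI}. With positive probability
the limit has maximum less than $1$. With positive probability it
exceeds $1$ throughout $[1/5,4/5]$. Hence $\{f=0\}$ and $\{f\ge1\}$ both
have probability at least $c$. So $\operatorname{Var}(f)\ge c$, and
theorem~\ref{MAIN} is proved. \qed

\section{Several classes of edges}\label{MULTI}

Let there be $\ell$ classes, or colours, with letters $\up_i,\dn_i$ for
$1\le i\le\ell$. A word is \emph{legal} if it is balanced and matching
letters have the same class. The transitions are as follows, where $a$
is any letter other than $\fl$.
\begin{itemize}
\item In the Motzkin model, $\fl\fl\to\up_i\dn_i$ has rate $\lambda$,
the reverse has rate $\mu$, and $\fl a\leftrightarrow a\fl$ has rate $1$.
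\item In the Fredkin model,
$\up_i\dn_i\,a\leftrightarrow a\,\up_i\dn_i$ and
$\up_i\dn_i\leftrightarrow\up_j\dn_j$ have rate $1$.
\end{itemize}
We keep the notation $W_m,Z_m,\pi_m,\D,\tau_m$ for legal words.
Forgetting the classes gives the single class model, with $\lambda$
replaced by $\ell\lambda$ in the Motzkin case. The functions $\phi_s$
are taken from that model. Given the shape, the classes are independent
and uniform.

\begin{theorem}\label{CLASSES}
For $\ell\ge2$, in both models, there exists $\varepsilon>0$ such that
\[
c\,n^{3+\varepsilon}\le\tau_n\le C\,n^{7/2-\varepsilon},\qquad n\ge2 .
\]
\end{theorem}

\paragraph{Remark} The extra factor $\sqrt n$ is due to the edges near
the root. Their classes cannot change until the large subtree above them
has disappeared.

\begin{proof}
Lift a flow of the single class model by sharing the current of each
move equally among its colourings. In the Fredkin model, give the unit
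$o$ a uniform class. The divergence of the lifted flow is uniform over
colourings, and $Z_m$ times its energy changes by at most a constant
factor. So lemma~\ref{RES} and the series rule remain true, the latter
up to a constant in (\ref{SEREN}).

Split cell $j$ of $W_{m+1}$ according to the class $i$ of the first
letter, and let $f_{j,i}$ be the corresponding mean of $f$. Cell $1$ of
the Motzkin model is not split, and $f_{1,i}$ is its mean for every $i$.
For each $i$, the sum $\HH_i$ formed from $(f_{j,i})_j$ satisfies
(\ref{HBOUND}). By the Cauchy--Schwarz inequality,
\[
\max_j(f_{j,i}-f_{1,i})^2\le\HH_i\sum_j\hj^{\,-1/2}\le C\sqrt m\,\HH_i .
\]
In the Fredkin model, recolouring the first leaf gives
$Z_m(f_{1,i}-f_{1,i'})^2\le C\D(f)$. Hence (\ref{BETWEEN}) holds for the
split cells, with $m^{1/2+\beta}$ in place of $m^\beta$. The induction
of section~\ref{UPPER}, with $\beta$ replaced by $\beta+1/2$, yields
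$\tau_n\le Cn^{5/2+\beta}$.

For the lower bound, let $g$ be a non-zero function of mean zero on the
classes. Put $f=\sum_bg(i_b)\phi_s(A^b)$, where the sum runs over the
branches of height $1$, $i_b$ is the class of the displayed edge, and
$s$ is as in section~\ref{LOWER}. A move does not change $i_b$ when the
top is large. So (\ref{LEVEL}) with $h=1$ gives
$\D(f)\le CZ_nn^{-3-\varepsilon}$. On the other hand, $\pi_nf=0$ and
$\pi_nf^2\ge c\,p_n(n)\ge c$.
\end{proof}

\section{The gap of the spin chains}\label{SPIN}

Let $\ell\ge1$ and $\lambda=\mu=1$. Take all words of size $n$, legal or
not, as an orthonormal basis. There are $n$ sites in the Motzkin model
and $2n$ in the Fredkin model. Let $V(w)$ count the following defects of
$w$: an initial letter $\dn_i$, a final letter $\up_i$, and the factors
$\up_i\dn_j$ with $i\ne j$. The Hamiltonian is defined by
\[
\langle f,Hf\rangle=\tfrac12\D(f)+\sum_wV(w)f(w)^2,
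\]
where $\D$ now includes the moves of all words. These are the
Hamiltonians of \cite{BCMNS,MS,SK,DSBTK}, up to positive constants in
front of the terms, which affect only the constants below. The indicator
of the legal words is the ground state, with energy $0$. Let $\Delta_n$
be the next eigenvalue.

\begin{theorem}\label{GAP}
For the Motzkin and Fredkin spin chains with any number $\ell\ge1$ of
colours, there exists $\varepsilon>0$ such that
\[
c\,n^{-7/2+\varepsilon}\le\Delta_n\le C\,n^{-3-\varepsilon},\qquad n\ge2 .
\]
\end{theorem}

\begin{proof}
Moves preserve the word obtained by erasing the free cells and
repeatedly cancelling factors $\up_i\dn_i$. In particular they preserve
legality. On legal words the gap is $1/(2\tau_n)$, and we know that
$\tau_m\le Cm^{5/2+\beta}$ for every $\ell\ge1$.

\emph{Lower bound.} It remains to treat illegal words. Call a closing
letter \emph{faulty} if it is unmatched, or matched with a letter of
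another class. An illegal word, or else its mirror image, has a faulty
letter. By symmetry it suffices to bound the sum of $f^2$ over the words
having one.

Write such a word as $w_1A\,\dn_i\,Bw_2$. Here $\dn_i$ is the first
faulty letter, and $A,B$ are the longest legal words ending just before
it and starting just after it. Then $w_1$ is empty or ends with some
$\up_j$, $j\ne i$, and $w_2$ has no non-empty legal prefix. Replacing $A$
and $B$ by other legal words does not alter this decomposition. So these
words split into disjoint families, in each of which $w_1$, $i$, $w_2$
and $m=|A|+|B|\le n$ are fixed. Moreover $V\ge1$ when $A$ is empty.

Fix a family. Divide it into cells $a=|A|\in\{0,\dots,m\}$, of
cardinality $N_a=Z_aZ_{m-a}$. By lemma~\ref{BASIC}(i), the total $N$ is
of order $Z_m=N_0$. Let $f_a$ be the mean of $f$ on cell $a$. Let $\D'$
be the part of $\D(f)$ due to moves within the family, and $\D'_a$ the
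part of $\D'$ due to moves touching cell $a$. Apply the series rule to
$A\,\dn_iB$ with sizes $(a,m-1-a)$ and currents $(0,1,0)$. Since
$Z_aZ_{m-1-a}\ge cNm^{-3/2}$, we obtain
\[
N(f_{a+1}-f_a)^2\le Cm^{3/2+\beta}(\D'_a+\D'_{a+1}).
\]
Hence $N\max_af_a^2\le2Nf_0^2+Cm^{5/2+\beta}\D'$. Also
$Nf_0^2\le C\sum Vf^2$, the sum being over the family. Each cell carries
a product chain, so the variances within cells contribute at most
$\max_{j\le m}\tau_j\,\D'$. Altogether, on each family,
\[
\sum f^2\le Cn^{5/2+\beta}\Bigl(\D'+\sum Vf^2\Bigr).
\]
Summing over the families gives $\Delta_n\ge cn^{-5/2-\beta}$.

\emph{Upper bound.} The set of words $A\,\dn_1B\,\dn_1B'$ of size $n$,
with $A,B,B'$ legal, is closed under moves. Let $f=\phi_s(A)$ on this
set and $f=0$ elsewhere, with $s$ as in section~\ref{LOWER}. Then $f$ is
orthogonal to the ground state. We have $Vf=0$, because a defect
requires $A$ to be empty. The words with $B$ and $B'$ empty show that
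$\|f\|^2\ge Z_{n-\kappa}\ge cZ_n$.

For $|A|=j<n/2$ there are at most $CZ_{n-j}$ pairs $(B,B')$, and
$Z_jZ_{n-j}\le CZ_nq_j$. By (\ref{EPHI}),
\[
\D(f)\le CZ_n\sum_jq_j\,\pi_j(\Gamma\phi_s)
=CZ_n\,\EE\,\Gamma\phi_s(S)\le CZ_nn^{-3-\varepsilon}.
\]
The variational principle completes the proof.
\end{proof}

\paragraph{Final comments} The values of $\varepsilon$ given by these
proofs are small, and we have not computed them. We have not shown that
$\log\tau_n/\log n$ converges, and our bounds neither prove nor exclude
the value $8/3$. They suggest that a single exponent $\zeta\in(1/2,1)$
governs all the quantities studied here, with $R_m=m^{\zeta+o(1)}$,
$\tau_n=n^{2+\zeta+o(1)}$ for one class, and
$\Delta_n=n^{-5/2-\zeta+o(1)}$. This remains a conjecture.

\end{document}
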